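\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}

\title[The {\L}ojasiewicz inequality under deformation]{The {\L}ojasiewicz inequality under arbitrary deformations: critical values control critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S30; Secondary 14B05, 32S05, 32S40.}

\begin{document}

\begin{abstract}
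We prove a {\L}ojasiewicz inequality which holds uniformly over any deformation of an isolated hypersurface singularity. Its only error term is the diameter $\rho$ of the set of critical values, and its exponent $Q$ is read off from the eigenvalues of the monodromy. In particular the critical points lie within $C\rho^{1/Q}$ of one another. This makes the non-splitting theorem of Gabrielov, Lazzeri and L\^e quantitative. We also prove a global version for polynomials of degree $d$ in $n$ variables, with the optimal dependence on the leading form and a constant depending only on $n$ and $d$.
\end{abstract}

\maketitle

Let $f\colon(\C^n,0)\to(\C,0)$ be a holomorphic germ with an isolated critical point and Milnor number $\mu$. Its {\L}ojasiewicz exponent $L(f)$ is the least $L$ for which
\begin{equation}\label{0.1}
|\nabla f(x)|\geq \mathrm{const.}\,|x|^{L}\qquad\text{near }0 .
\end{equation}
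Teissier \cite{Te} showed that $L(f)$ determines the degree of $C^0$-sufficiency of $f$, and asked whether it is constant in $\mu$-constant deformations. For a weighted homogeneous $f$ of degree $d$ with weights $w_i\le d/2$ one has $L(f)+1=d/\min w_i$. This is due to Krasi\'nski, Oleksik and P{\l}oski \cite{KOP} for $n=3$, and to Brzostowski \cite{Br} and Abderrahmane \cite{Ab} in general. The last two papers also answer Teissier's question for deformations of such an $f$.

Here we ask what remains of \eqref{0.1} under an \emph{arbitrary} deformation $F_u$ of an \emph{arbitrary} $f$. The critical point then breaks up into a finite set $\Sigma_u$. By the non-splitting theorem of Gabrielov \cite{Ga1}, Lazzeri \cite{La} and L\^e \cite{Le1}, if all the critical values of $F_u$ coincide, then $\Sigma_u$ is a single point. Thus the diameter $\rho(u)$ of the set of critical values measures the failure of $\mu$-constancy. We show that it also controls the failure of the {\L}ojasiewicz inequality:
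\begin{equation}\label{0.2}
|x-p|^{Q}\le C\bigl(\,|x-p|\,|\nabla F_u(x)|+\rho(u)\,\bigr)\qquad\text{for all }p\in\Sigma_u .
\end{equation}
The exponent $Q$ depends only on the eigenvalues of the monodromy of $f$, hence only on its embedded topological type \cite{Le2}. It never exceeds $\mu+1$. Taking $x\in\Sigma_u$ gives $\diam\Sigma_u\le C'\rho(u)^{1/Q}$. The non-splitting theorem implies an estimate of this shape with some unspecified exponent, but as far as we know no topological bound for that exponent has been given.

The method also works globally. For a monic polynomial of degree $d$ in one variable, the critical points lie within $4\rho^{1/d}$ of one another, because a continuum has diameter at most four times its capacity. In several variables, and for a fixed nondegenerate leading form, a bound by a multiple of $\rho^{1/d}$ follows by compactness from the theorem of Gabrielov and Kushnirenko \cite{GK}. That argument gives nothing when the leading form degenerates. For $n=2$, Glutsyuk \cite{Gl} obtained explicit estimates of this kind for use in the infinitesimal Hilbert problem; they involve high powers of a degeneracy parameter. Theorem \ref{global} below gives the optimal dependence on the leading form in every dimension.

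The proofs rest on watching the critical values of $F_u(x)-\langle\xi,x\rangle$ turn as the linear form $\xi$ turns. For the undeformed germ this circle of ideas is classical: see L\^e's carousel \cite{Le3}, Teissier's polar invariants \cite{Te}, Gabrielov's construction of distinguished bases \cite{Ga2}, and Tib\u ar \cite{Ti}. We claim no novelty for the case $u=0$ of \eqref{0.2}, which says that $L(f)+1\le Q$. Our contribution is the uniformity in $u$. It comes from applying the rotation argument at every intermediate scale of a deformation.

We do not settle Teissier's question, nor the topological invariance of $L(f)$. Our exponent is optimal for many germs but not for all, and our constants are not explicit.

\begin{notation}
We put $\nabla F=(\p F/\p x_1,\dots,\p F/\p x_n)$; parameters are not differentiated. The pairing $\langle\xi,x\rangle=\sum\xi_ix_i$ is bilinear. We write $a\lesssim b$ if $a\le Cb$ for a constant $C>0$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The order in $t$ of a vector of Laurent series is the least order of its entries, and $\ord 0=\infty$. Critical points and critical values are counted with multiplicity.
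\end{notation}

\section{Rotating critical values}

Let $H$ be the reduced homology $\widetilde H_{n-1}$ of the Milnor fibre of $f$, with complex coefficients, and let $h\colon H\to H$ be the monodromy. Then $\dim H=\mu\ge1$, and the eigenvalues of $h$ are roots of unity.

\begin{defn}\label{defQ}
A \emph{regular $N$-gon}, $N\ge1$, is a set $\Pi=\{z\in\C: z^N=\nu\}$ with $|\nu|=1$. Let $k(\Pi)$ be the number of points of $\Pi$ which are not eigenvalues of $h$. We set
$$
Q(f)=\max_{\Pi}\ \frac{\#\Pi}{\max\{1,k(\Pi)\}} .
$$
\end{defn}

A $2$-gon through an eigenvalue gives the ratio $2$. Since $k(\Pi)\ge N-\mu$, every ratio is at most $\mu+1$, and it is less than $2$ when $N>2\mu$. So the maximum exists, is rational, and
\begin{equation}\label{1.1}
2\le Q(f)\le\mu+1 .
\end{equation}
Moreover, for $d\ge2$,
\begin{equation}\label{1.2}
Q(f)\le d\quad\text{if all eigenvalues of $h$ are $d$-th roots of unity.}
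\end{equation}
Indeed, an $N$-gon then contains at most $\gcd(N,d)$ eigenvalues. Either $N$ divides $d$, or $k(\Pi)\ge N/2$.

We recall the facts from Picard--Lefschetz theory that we need; see \cite[Part~I]{AGV}. Let $g_\tau$ be a holomorphic deformation of $f=g_0$. There are a closed ball $B$, a closed disc $\Delta=\{|z|\le\delta\}$ and a polydisc $T$ of parameters such that, for $\tau\in T$, the fibres of $g_\tau$ over $\Delta$ are transverse to $\p B$, and $g_\tau$ has $\mu$ critical points in $B$, with values in the interior of $\Delta$. We call $(g_\tau|_B)_{\tau\in T}$ a \emph{Milnor family} of $f$.

The groups $\widetilde H_{n-1}(g_\tau^{-1}(\delta e^{i\theta}))$ form a local system on $\{(\theta,\tau)\}=\R\times T$. This space is simply connected, so we identify all of them with $H$. Replacing $\theta$ by $\theta+2\pi$ changes the identification by $h^{\pm1}$.

Let $g$ be a member of the family. A \emph{tailed disc} for $g$ consists of a closed disc $D$ in the interior of $\Delta$ and a simple path $\gamma$ outside the interior of $D$, running from $\p D$ to a point $z\in\p\Delta$, such that $\p D\cup\gamma$ contains no critical value. Choose $\theta$ with $z=\delta e^{i\theta}$, and put
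$$
V(g,D,\gamma,\theta)=\ker\Bigl(\widetilde H_{n-1}(g^{-1}(z))\to\widetilde H_{n-1}(g^{-1}(D\cup\gamma))\Bigr)\subset H .
$$
These subspaces have the following properties.

\begin{enumerate}
\item[(V1)] The subspace is constant in continuous families of $(g,D,\gamma,\theta)$. A different choice of $\theta$ changes it by a power of $h$.
\item[(V2)] If $D$ contains $c$ critical values, the subspace is spanned by the first $c$ cycles of a distinguished basis of $H$.
\item[(V3)] Take pairwise disjoint tailed discs for the same $g$, with all angles $\theta$ chosen in one half-open interval of length $2\pi$. Then the sum of their subspaces is direct.
\end{enumerate}

Property (V1) follows from Ehresmann's theorem. For (V2) and (V3), perturb $g$ to a Morse function with distinct critical values. Join the values lying in the given discs to a base point, first along the tails and then along $\p\Delta$. These paths can be made disjoint away from the base point and completed to a distinguished system.

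We also use the theorem of Gabrielov and Lazzeri \cite{Ga1,La}: \emph{the Dynkin diagram of any distinguished basis of $H$ is connected.}

\begin{prop}\label{rotation}
Let $\sigma=N/r$, where $N$ and $r$ are coprime positive integers. Let $w_1,\dots,w_s$ be distinct complex numbers, with $w_1\neq0$ of largest modulus. Assume that they form a set invariant under multiplication by $e^{2\pi i/r}$. Let $D_1,\dots,D_s$ be disjoint closed discs of equal radii, centred at these points and contained in the interior of $\Delta$.

Let $g_\varphi$, $\varphi\in\R$, be a continuous $2\pi$-periodic path in a Milnor family of $f$. Suppose that, for every $\varphi$, the critical values of $g_\varphi$ lie in the interiors of the discs $e^{i\sigma\varphi}D_k$, and that exactly $c\ge1$ of them lie in $e^{i\sigma\varphi}D_1$. Then either
$$
\sigma\ge\frac{Q(f)}{Q(f)-1},
$$
or else $\sigma=1$ and $c=\mu$.
\end{prop}

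\begin{proof}
Let $\gamma$ be the part of the ray $\{aw_1:a\ge1\}$ between $\p D_1$ and $\p\Delta$. Since $|w_k|\le|w_1|$, the point of this ray nearest to $w_k$ is $w_1$. Hence $\gamma$ misses $D_2,\dots,D_s$. Fix an argument $\theta_0$ of $w_1$. By (V1) and (V2),
$$
V=V\bigl(g_\varphi,\ e^{i\sigma\varphi}D_1,\ e^{i\sigma\varphi}\gamma,\ \theta_0+\sigma\varphi\bigr)
$$
is independent of $\varphi$ and has dimension $c$. At $\varphi=2\pi r$ the function and the tailed disc are the same as at $\varphi=0$, while the angle has grown by $2\pi N$. Therefore
\begin{equation}\label{1.3}
h^NV=V .
\end{equation}

Next take $\varphi=2\pi j$ for $j=0,\dots,r-1$. This gives $r$ disjoint tailed discs for the single function $g_0$. Choose their angles in $[\theta_0,\theta_0+2\pi)$. By (V1), each of the resulting subspaces is the image of $V$ under a power of $h$. By (V3), the $h$-invariant subspace
$$
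W=V+hV+\dots+h^{N-1}V
$$
has dimension at least $rc$.

On the other hand, $(W,h)$ is a quotient of $V^{\oplus N}$ with the operator
$$
(v_0,\dots,v_{N-1})\mapsto(h^Nv_{N-1},v_0,\dots,v_{N-2}).
$$
So the characteristic polynomial of $h|_W$ divides $\prod_{a=1}^c(z^N-\nu_a)$, where $\nu_1,\dots,\nu_c$ are the eigenvalues of $h^N|_V$. Hence one of the $N$-gons $\{z^N=\nu_a\}$ contains at least $r$ eigenvalues of $h$. In particular $r\le N$. If $r<N$, then $Q(f)\ge N/(N-r)$, which is the asserted inequality.

There remains the case $N=r=1$. By (V2) there is a distinguished basis $\delta_1,\dots,\delta_\mu$ whose first $c$ cycles span $V$. Let $V'$ be the span of the others. The monodromy is the product, in some order, of two operators $h'$ and $h''$. Here $h'$ is the product of the Picard--Lefschetz transformations $v\mapsto v\pm(v\cdot\delta_j)\delta_j$ with $j\le c$, and $h''$ is the product of those with $j>c$. Since $h'V=V$, \eqref{1.3} gives $h''V=V$. Thus for $v\in V$ we have
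$$
h''v-v\in V\cap V'=0 .
$$
Apply the factors of $h''$ to $v$ one after another. Each adds a multiple of a different basis vector, so all these multiples vanish. Hence $v\cdot\delta_j=0$ for all $j>c$. As the Dynkin diagram is connected, $c=\mu$.
\end{proof}

\section{The results}

Let $F\colon(\C^n\times\C^k,0)\to(\C,0)$ be any holomorphic deformation of $f$, and write $F_u=F(\cdot,u)$. For small $u$, let $\Sigma_u$ be the set of critical points of $F_u$ near the origin, and put
$$
\rho(u)=\max_{p,q\in\Sigma_u}|F_u(p)-F_u(q)| .
$$
Our main result is the following.

\begin{thm}\label{main}
Let $f\colon(\C^n,0)\to(\C,0)$ have an isolated critical point, let $Q=Q(f)$, and let $F$ be a holomorphic deformation of $f$. There is a constant $C$ such that
\begin{equation}\label{2.1}
|x-p|^{Q}\le C\bigl(\,|x-p|\,|\nabla F_u(x)|+\rho(u)\,\bigr)
\end{equation}
for all $(x,u)$ near the origin and all $p\in\Sigma_u$.
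\end{thm}

\begin{cor}[Quantitative non-splitting]\label{split}
For small $u$ we have
$$
\diam\Sigma_u\lesssim\rho(u)^{1/Q}.
$$
In particular $\diam\Sigma_u\lesssim\rho(u)^{1/(\mu+1)}$ for every $f$. If all eigenvalues of the monodromy are $d$-th roots of unity, $d\ge2$, then $\diam\Sigma_u\lesssim\rho(u)^{1/d}$.
\end{cor}

\begin{cor}\label{lip}
The function $\rho^{\,1-1/Q}$ is Lipschitz near $0\in\C^k$. In particular, if $S$ is the $\mu$-constant stratum of $F$, then
$$
\rho(u)\lesssim\operatorname{dist}(u,S)^{Q/(Q-1)} .
$$
\end{cor}

Setting $u=0$ shows that no exponent smaller than $L(f)+1$ is possible in \eqref{2.1}. For weighted homogeneous germs this least possible exponent works. That is a direct consequence of a theorem of Varchenko, and we include it for comparison.

\begin{prop}\label{wh}
Let $f$ be weighted homogeneous of degree $d$ with weights $w_i\le d/2$, and with an isolated critical point. Then \eqref{2.1} holds for every deformation of $f$ with $Q$ replaced by $d/\min w_i=L(f)+1$.
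\end{prop}

\section{Proofs of Theorem \ref{main}, its corollaries and Proposition \ref{wh}}

We first study one-parameter families. To prepare for Section \ref{poly}, we treat two kinds at once.

\begin{enumerate}
\item[(L)] $F_t$ is a holomorphic deformation of $f$ with parameter $t\in(\C,0)$. We put $A=\C\{t,\xi_1,\dots,\xi_n\}$, $E=(0,\infty)$ and $Q=Q(f)$. An \emph{arc} is a vector $x(t)$ of convergent power series with $x(0)=0$.
\item[(P)] $F_t$ is a polynomial of degree $d\ge2$ with coefficients in $\C\{t\}[t^{-1}]$, whose leading form has an isolated critical point for all small $t\ne0$. We put $A=\C\{t\}[t^{-1}][\xi_1,\dots,\xi_n]$, $E=\R$, $Q=d$ and $\mu=(d-1)^n$. An \emph{arc} is a vector $x(t)$ with entries in $\C\{t\}[t^{-1}]$.
\end{enumerate}

In both cases we assume that
\begin{equation}\label{3.1}
F_t(0)=0\quad\text{and}\quad\nabla F_t(0)=0 .
\end{equation}
Through $\xi=\nabla F_t(x)$, the ring $\C\{t,x\}$ in case (L), and the ring $\C\{t\}[t^{-1}][x]$ in case (P), is a free $A$-module of rank $\mu$. So the function
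$$
G_{t,\xi}(x)=F_t(x)-\langle\xi,x\rangle
$$
has $\mu$ critical points $x^{(1)},\dots,x^{(\mu)}$, with critical values $v_1,\dots,v_\mu$, and the characteristic polynomials
$$
\prod_{i=1}^\mu(v-v_i)=v^\mu+\sum_{j=1}^\mu a_j(t,\xi)v^{\mu-j},\qquad
\prod_{i=1}^\mu(y-x^{(i)}_l)=y^\mu+\sum_{j=1}^\mu b_{lj}(t,\xi)y^{\mu-j}
$$
have coefficients in $A$. The product $J\in A$ of the Hessian determinants at the critical points is nonzero, by Sard's theorem. Where $J\ne0$, the $x^{(i)}$ and $v_i$ are locally holomorphic, and
\begin{equation}\label{3.2}
\frac{\p v_i}{\p\xi_l}=-x^{(i)}_l .
\end{equation}
By \eqref{3.1}, $x^{(i)}\ne0$ when $\xi\neq0$. So the $a_j$ do not all vanish.

For $e\in E$ and $a\in A$, let $\ord_e a$ be the minimum of $\alpha+e|\beta|$ over the monomials $t^\alpha\xi^\beta$ of $a$. We define
$$
m(e)=\min_j\frac{\ord_e a_j}{j},\qquad K=\min_j\frac{\ord a_j(t,0)}{j}\le\infty .
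$$
Thus $|t|^{m(e)}$ is the size of the largest critical value for general $\xi$ of size $|t|^e$, and $|t|^K$ is the size of the largest critical value of $F_t$. The function $m$ is the minimum of finitely many functions $(\alpha+e|\beta|)/j$. So it is concave, nondecreasing and piecewise affine, and it tends to $K$ as $e\to\infty$. In particular $m=K$ on any piece of slope $0$.

Fix a rational $e\in E$, and substitute $\xi=t^e\zeta$ and $v=t^{m(e)}w$. As $t\to0$, the monic polynomial with roots $t^{-m(e)}v_i$ converges, uniformly for bounded $\zeta$, to
$$
P_e(\zeta,w)=w^\mu+\sum_j\bar a_j(\zeta)w^{\mu-j}.
$$
The polynomial $\bar a_j$ collects the monomials of $a_j$ with $\alpha+e|\beta|=j\,m(e)$. The $\bar a_j$ are not all zero.

\begin{lem}\label{branches}
Let $e\in E$ be rational.
\begin{enumerate}
\item[(a)] If an arc satisfies $\ord\nabla F_t(x(t))\ge e$, then $\ord x(t)\ge m(e)-e$.
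\item[(b)] $P_e$ is not of the form $(w-\phi(\zeta))^\mu$ with $\phi$ a nonzero linear form.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a small polydisc $\Omega\subset\C^n$ on whose closure the lowest coefficient in $t$ of $J(t,t^e\zeta)$ has no zero. Put $t=s^b$ with $b$ sufficiently divisible. Over $\{0<|s|<\varepsilon\}\times\Omega$ the critical points then form a trivial covering, so the $x^{(i)}$ and $v_i$ are holomorphic there. The functions $t^{-m(e)}v_i$ are bounded. Hence they extend holomorphically to $s=0$, where they become the roots $w_i(\zeta)$ of $P_e$. By \eqref{3.2},
\begin{equation}\label{3.3}
x^{(i)}_l=-\,t^{m(e)-e}\Bigl(\frac{\p w_i}{\p\zeta_l}(\zeta)+O(s)\Bigr),\qquad\zeta\in\Omega .
\end{equation}

(a) Since $\Omega$ is open, \eqref{3.3} gives $\ord_e b_{lj}\ge j(m(e)-e)$. Put $\xi(t)=\nabla F_t(x(t))$. Then $x_l(t)$ is a root of $y^\mu+\sum_j b_{lj}(t,\xi(t))y^{\mu-j}$, whose $j$-th coefficient has order at least $j(m(e)-e)$. This proves (a).

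(b) Otherwise, choose $l$ with $c=\p\phi/\p\zeta_l\ne0$. By \eqref{3.3}, the part of $b_{l\mu}$ of lowest $\ord_e$ is $c^\mu t^{\mu(m(e)-e)}$, a monomial free of $\xi$. Hence $b_{l\mu}(t,0)\neq0$. But $0$ is a critical point of $F_t$, so $b_{l\mu}(t,0)=0$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{slopes}
Every slope of $m$ is either $0$ or at least $Q/(Q-1)$.
\end{lem}

\begin{proof}
Let $\sigma=N/r>0$ be a slope, in lowest terms, and let $e$ be a rational interior point of the corresponding piece. Every function $(\alpha+e|\beta|)/j$ which attains the minimum at this point has slope $\sigma$. So $\bar a_j$ is homogeneous of degree $j\sigma$, and it vanishes unless $j\sigma$ is an integer.

Take any $\zeta$ with $P_e(\zeta,w)\ne w^\mu$. Let $w_1,\dots,w_s$ be the distinct roots of $P_e(\zeta,\cdot)$, where $w_1$ has the largest modulus and has multiplicity $c$. By homogeneity, the roots of $P_e(e^{i\varphi}\zeta,\cdot)$ are the numbers $e^{i\sigma\varphi}w_k$, with the same multiplicities. Taking $\varphi=2\pi$, we see that the set of the $w_k$ is invariant under $e^{2\pi i/r}$.

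Choose disjoint closed discs $D_k$ of equal radii centred at the $w_k$. Fix a sufficiently small real $t>0$, and put
$$
g_\varphi=G_{t,\xi(\varphi)},\qquad \xi(\varphi)=t^e\exp(i\varphi)\,\zeta .
$$
By Rouch\'e's theorem, for every $\varphi$ the critical values of $g_\varphi$ lie in the interiors of the discs $e^{i\sigma\varphi}t^{m(e)}D_k$, and exactly $c$ of them lie in the first.

In case (L) we have $e>0$ and $m(e)>0$. So for small $t$ this loop lies in a Milnor family of $f$, and the discs lie in the interior of $\Delta$.

In case (P), keep $t$ fixed and replace $g_\varphi(x)$ by $R^{-d}g_\varphi(Rx)$ with $R$ large. This multiplies all critical values by $R^{-d}$, and it puts the loop in a Milnor family of the leading form $f$ of $F_t$. The monodromy of this homogeneous germ satisfies $h^d=1$. So $Q(f)\le d=Q$ by \eqref{1.2}.

In both cases Proposition \ref{rotation} applies. If $\sigma<Q/(Q-1)$, it gives $\sigma=1$ and $c=\mu$. This holds for all $\zeta$ in a dense set. Hence $P_e=(w-\phi(\zeta))^\mu$, where $\phi=-\bar a_1/\mu$ is a nonzero linear form. This contradicts Lemma \ref{branches}(b).
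\end{proof}

\subsection{Proof of Theorem \ref{main}}

Consider the analytic germ
$$
Z=\{(x,p,u):\nabla F_u(p)=0\}.
$$
Let $c_1,\dots,c_\mu$ be the coefficients of the monic polynomial whose roots are the critical values of $F_u-F_u(p)$. They are holomorphic on $Z$, and since $0$ is one of the roots, $\rho(u)\asymp\max_j|c_j|^{1/j}$. After raising it to a suitable integer power, \eqref{2.1} therefore says that one ideal on $Z$ lies in the integral closure of another. By the valuative criterion \cite{LT}, it is enough to compare the orders of the two sides along each holomorphic curve $(y(t),p(t),u(t))$ in $Z$ through the origin.

Given such a curve, put
$$
F_t(x)=F(x+p(t),u(t))-F(p(t),u(t)),\qquad x(t)=y(t)-p(t).
$$
This is a family of type (L) which satisfies \eqref{3.1}, and $\rho(u(t))\asymp|t|^K$. Let $e_0=\ord\nabla F_t(x(t))$. Both $e_0$ and $K$ are positive, possibly infinite. We have to prove that
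\begin{equation}\label{3.4}
Q\cdot\ord x\ \ge\ \min\{\ord x+e_0,\ K\}.
\end{equation}

Write $Q^*=Q/(Q-1)$. The function $m$ is positive and concave on $(0,\infty)$. By Lemma \ref{slopes}, it grows with slope at least $Q^*$ until it reaches the value $K$. Hence
$$
m(e)\ge\min\{Q^*e,\ K\}\qquad\text{for all }e>0 .
$$
Let $e$ be a positive rational number with $e\le\min\{e_0,K/Q^*\}$. Lemma \ref{branches}(a) gives
$$
\ord x\ge Q^*e-e=\frac{e}{Q-1}.
$$
Taking the supremum over $e$, we obtain
$$
\ord x\ \ge\ \min\Bigl\{\frac{e_0}{Q-1},\ \frac KQ\Bigr\},
$$
and \eqref{3.4} follows. \qed

\subsection{Proofs of Corollaries \ref{split} and \ref{lip}}

For Corollary \ref{split}, take $x\in\Sigma_u$ in \eqref{2.1}, and use \eqref{1.1} and \eqref{1.2}.

For Corollary \ref{lip}, restrict $u$ to a complex line. Off a discrete set, the points of $\Sigma_u$ are locally holomorphic functions $p(u)$. The derivative of $F(p(u),u)$ along the line is $\p_uF(p(u),u)$. So the derivative of a difference of two critical values is bounded by
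$$
|\p_uF(p,u)-\p_uF(q,u)|\lesssim|p-q|\lesssim\rho(u)^{1/Q},
$$
with constants independent of the line. Hence, off the discrete set and where $\rho>0$, the function $\rho^{1-1/Q}$ is locally Lipschitz on the line, with a uniform constant. It is continuous everywhere, so it is Lipschitz along every segment with the same constant. The last assertion follows because $\rho$ vanishes on $S$. \qed

\subsection{Proof of Proposition \ref{wh}}

Normalize the weights so that $d=1$, and let $w=\min w_i$. Let $1,e_1,\dots,e_{\mu-1}$ be a monomial basis of the Milnor algebra, where $e_j$ has weight $\beta_j$. Every deformation of $f$ is induced from
$$
\Phi_\tau=f+\sum_j\tau_je_j
$$
by adding constants and making a holomorphic family of coordinate changes. These operations preserve the inequality, so it is enough to treat $\Phi$. Varchenko's theorem \cite{Va} states that, for small $\tau$, the function $\Phi_\tau$ has a critical point with Milnor number $\mu$ near $0$ only if $\tau_j=0$ for all $j$ with $\beta_j<1$. Put
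$$
s=\max_{\beta_j<1}|\tau_j|^{1/(1-\beta_j)},
$$
with $s=0$ if there is no such $j$.

We claim that $s\lesssim\rho(\tau)$. If not, take a sequence $\tau\to0$ with $\rho/s\to0$. Along a subsequence, $s^{-1}\Phi_\tau(s^{w_1}x_1,\dots,s^{w_n}x_n)$ converges to a polynomial $f+\sum_{\beta_j<1}\tau_j^*e_j$ with $\tau^*\ne0$, whose $\mu$ critical values coincide. A weighted rescaling makes $\tau^*$ as small as we like. The non-splitting theorem then gives a single critical point, which contradicts Varchenko's theorem.

Now we use a weighted gradient estimate as in \cite{Ab}. Let $\omega(x)=\sum|x_i|^{1/w_i}$. By homogeneity,
$$
\sum_i\omega^{w_i}|\p_if|\gtrsim\omega\qquad\text{and}\qquad\sum_i\omega^{w_i}|\p_ie_j|\lesssim\omega^{\beta_j}.
$$
So there is a constant $C_1$ such that, for small $\tau$,
$$
|\nabla\Phi_\tau(x)|\gtrsim\omega(x)^{1-w}\qquad\text{whenever }C_1s<\omega(x)\le1 .
$$
In particular $\omega(p)\le C_1s$ for $p\in\Sigma_\tau$. Also $|x|\lesssim\omega(x)^w$ near $0$. If $\omega(x)\le C_1s$, then $|x-p|^{1/w}\lesssim s\lesssim\rho$. Otherwise $|x-p|\lesssim\omega(x)^w$, and so $|x-p|^{1/w-1}\lesssim|\nabla\Phi_\tau(x)|$. \qed

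\section{Polynomials with nondegenerate leading form}\label{poly}

The constant in Theorem \ref{main} depends on the germ and on the deformation. For polynomials we can say exactly how it depends on the leading form.

\begin{defn}
Let $F\in\C[x_1,\dots,x_n]$ have degree $d\ge2$ and leading form $F^{\mathrm{top}}$. We set
$$
\lambda(F)=\min_{|x|=1}|\nabla F^{\mathrm{top}}(x)| .
$$
If $\lambda(F)>0$, then $F$ has $(d-1)^n$ critical points. In that case we write $\Sigma(F)$ for the critical set, and $\rho(F)$ for the diameter of the set of critical values.
\end{defn}

Thus $\lambda(F)$ is the best constant in the {\L}ojasiewicz inequality $|\nabla F^{\mathrm{top}}(x)|\ge\lambda|x|^{d-1}$. Nothing is assumed about the size of the lower order terms of $F$.

\begin{thm}\label{global}
For all $n\ge1$ and $d\ge2$ there is a constant $C(n,d)$ with the following property. For every polynomial $F$ of degree $d$ in $n$ variables with $\lambda(F)>0$, every $p\in\Sigma(F)$ and every $x\in\C^n$,
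$$
\lambda(F)\,|x-p|^d\le C(n,d)\bigl(\,|x-p|\,|\nabla F(x)|+\rho(F)\,\bigr).
$$
In particular
$$
\diam\Sigma(F)\le\Bigl(C(n,d)\,\frac{\rho(F)}{\lambda(F)}\Bigr)^{1/d}.
$$
\end{thm}

\begin{proof}
By translations in the source and the target, we may restrict to $p=0$ and $F(0)=0$. Suppose that the theorem fails. Then for every $\varepsilon>0$ there is such a pair $(F,x)$ with
$$
|x|\,|\nabla F(x)|+\rho(F)<\varepsilon\,\lambda(F)\,|x|^d .
$$
This condition is semialgebraic, so we can choose $(F,x)$ as a semialgebraic function of $\varepsilon$; see \cite{BCR}. After a substitution $\varepsilon=t^b$, the coefficients of $F=F_t$ and the entries of $x=x(t)$ are convergent Laurent series for small $t>0$. The resultant of the partial derivatives of $F_t^{\mathrm{top}}$ is a nonzero Laurent series. Hence $F_t$ is a family of type (P), and it satisfies \eqref{3.1}.

For real $t\to0^+$ we have $\rho(F_t)\asymp t^K$, and $\lambda(F_t)\asymp t^{\ell}$ for some rational $\ell$. Put $e_0=\ord\nabla F_t(x(t))$. Our assumption says that $x(t)\ne0$ and
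\begin{equation}\label{4.1}
\ell+d\cdot\ord x<\min\{\ord x+e_0,\ K\}.
\end{equation}

Fix a small $t>0$, write $\lambda=\lambda(F_t)$, and let $|\xi|\to\infty$. At a critical point $y$ of $G_{t,\xi}$ we have $|\xi|\ge(\lambda-o(1))|y|^{d-1}$. By Euler's identity, the critical value is $-(1-1/d)\langle\xi,y\rangle+O(|\xi|)$. So, for large $|\xi|$,
$$
|a_j(t,\xi)|\le\binom{\mu}{j}\,\lambda^{-j/(d-1)}\,|\xi|^{jd/(d-1)} .
$$
Therefore every monomial $t^\alpha\xi^\beta$ of $a_j$ has $|\beta|\le jd/(d-1)$. If equality holds, then also $\alpha\ge-j\ell/(d-1)$.

It follows that all slopes of $m$ are at most $d/(d-1)$. By Lemma \ref{slopes}, the only possible slopes are $0$ and $d/(d-1)$. On a piece of slope $0$ we have $m=K$. On a piece of slope $d/(d-1)$, the bound on $\alpha$ gives $m(e)\ge(de-\ell)/(d-1)$. Thus
$$
m(e)\ge\min\Bigl\{K,\ \frac{de-\ell}{d-1}\Bigr\}\qquad\text{for all }e\in\R .
$$
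Let $e_1=((d-1)K+\ell)/d$. For every rational $e\le\min\{e_0,e_1\}$, Lemma \ref{branches}(a) gives $\ord x\ge(e-\ell)/(d-1)$. Hence
$$
\ord x\ \ge\ \min\Bigl\{\frac{e_0-\ell}{d-1},\ \frac{K-\ell}{d}\Bigr\},
$$
which contradicts \eqref{4.1}.
\end{proof}

\begin{example}
Let $d\ge3$, $0<a\le1$, $u>0$, and
$$
F=a\,(x_1^d-d\,u^{d-1}x_1)+x_2^d+\dots+x_n^d .
$$
Then $\diam\Sigma(F)\asymp u$, $\rho(F)\asymp au^d$ and $\lambda(F)\asymp a$. So the dependence on both $\rho$ and $\lambda$ in Theorem \ref{global} is optimal. The case $a=1$ shows that the exponent $1/d$ in Corollary \ref{split} cannot be improved. The deformation
$$
x_1^{\mu+1}-(\mu+1)u^\mu x_1+x_2^2+\dots+x_n^2
$$
of $A_\mu$, $\mu\ge2$, shows the same for the exponent $1/(\mu+1)$.
\end{example}

\begin{example}
Let $f=x^a+y^a+x^2y^2$ with $a\ge6$ even. This germ is not weighted homogeneous. By A'Campo's formula \cite{AC}, the characteristic polynomial of its monodromy is $(z-1)(z^a-1)^2$, so $Q(f)\le a$. The $x$-axis gives $L(f)\ge a-1$. Hence $Q(f)=L(f)+1=a$, and the exponent in Theorem \ref{main} is optimal for this germ.
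\end{example}

\begin{rem}
The exponent $Q(f)$ is not always optimal. For $f=x^4+y^6$, the eigenvalues are all the $12$-th roots of unity except $-1$. So $Q(f)=12$, while Proposition \ref{wh} gives the exponent $6$. In general, the best exponent in \eqref{2.1} for the versal deformation is at most $Q(f)$. It is at least the largest value of $L(g)+1$ taken by germs $g$ arbitrarily close to $f$ on the $\mu$-constant stratum. We do not know whether this lower bound is always attained.
\end{rem}

\end{document}
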